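\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\Lk}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\title{A Bound Below $\binom k2$ for Packing and Covering Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For a graph $G$, write $\nu_k(G)$ for the largest number of edge-disjoint copies of $K_k$ and $\tau_k(G)$ for the fewest edges whose removal destroys all copies. Trivially $\tau_k(G)\le\binom k2\nu_k(G)$. Haxell lowered this constant for triangles in 1999, but no smaller constant was known for any larger clique. We show that for every $k\ge3$ there is an explicit $\eps>0$ such that all graphs satisfy $\tau_k(G)\le\bigl(\binom k2-\eps\bigr)\nu_k(G)$. More generally, the trivial constant $\binom km$ in Aharoni and Zerbib's problem of covering $k$-sets by $m$-sets can be lowered whenever $2\le m<k$. The main step is a counting argument: a family of cliques that almost attains the trivial bound has a large subfamily that also almost attains it and has only linearly many edges.
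\end{abstract}

\section{Introduction}

Fix $k\ge3$. For a graph $G$, let $\nu_k(G)$ be the largest size of a packing of pairwise edge-disjoint copies of $K_k$, and let $\tau_k(G)$ be the smallest size of a transversal, that is, of an edge set that contains an edge of each copy. Taking all edges of a maximal packing shows that $\tau_k(G)\le\binom k2\nu_k(G)$. For $k=3$, Tuza's conjecture~\cite{Tuza} asserts that the constant $3$ can be replaced by $2$. For larger $k$, the first question is whether the constant $\binom k2$ can be lowered at all.

For triangles this was done by Haxell~\cite{Haxell}, whose constant $66/23$ has by now been brought down to $8/3$~\cite{Vuong}. For general $k$, Yuster~\cite{Yuster} proved $\tau_k(G)\le\lfloor k^2/4\rfloor\nu_k(G)+o(|V(G)|^2)$, which beats the trivial bound when the packing number is quadratic in the number of vertices. At the other extreme, Aharoni and Zerbib~\cite{AZ} showed that $\tau_k(G)<\binom k2$ when $\nu_k(G)=1$. Szestopalow~\cite{Szestopalow} treated $k=4$ in special classes of graphs, and further results concern fractional transversals or small packing numbers~\cite{Basit,Parker}. To our knowledge, no constant below $\binom k2$ was known to hold in all graphs for any $k\ge4$. We answer the question for every $k$.

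\begin{theorem}\label{thm:graphs}
For $k\ge3$ and every finite simple graph $G$,
\[
 \tau_k(G)\le\left(\binom k2-k^{-9k^4}\right)\nu_k(G).
\]
\end{theorem}

We work in the wider setting of~\cite{AZ}. Let $\F$ be a finite family of $k$-sets. An $m$-matching is a subfamily in which any two members share fewer than $m$ vertices, and an $m$-cover is a collection of $m$-sets such that each member of $\F$ contains one of them. The largest size $\nu^{(m)}(\F)$ of the former and the smallest size $\tau^{(m)}(\F)$ of the latter satisfy $\tau^{(m)}(\F)\le\binom km\nu^{(m)}(\F)$. Equality is possible for $m=k$, and also for $m=1$, as the $k$-subsets of a $(2k-1)$-set show. These are the only cases in which the constant is optimal.

\begin{theorem}\label{thm:main}
Let $2\le m<k$ and $q=k-m+2$. For every finite family $\F$ of $k$-sets,
\[
 \tau^{(m)}(\F)\le\left(\binom km-q^{-9q^4}\right)\nu^{(m)}(\F).
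\]
\end{theorem}

\Cref{thm:graphs} is the case $m=2$, applied to the vertex sets of the copies of $K_k$. The other cases follow from $m=2$ by induction, so we describe the proof for edges.

Call $\binom k2\nu-\tau$ the deficit of a family of cliques. It does not grow when the edges of a packing are deleted. If it is small, then the edges of any maximal packing form an almost minimum transversal. This is a strong restriction, because the number of minimal transversals of size $O(\nu)$ is only exponential in $\nu$. Suppose that we grow a packing by repeatedly choosing a random available edge and a clique through it. If many more than $\nu$ edges are available at each step, there are too many outcomes for so few transversals. Hence deleting the edges of some small packing leaves a family with only $O(\nu)$ edges (\Cref{lem:few}).

In such a family, a random vertex set $A$ of density $p$ touches about $p\nu$ packed cliques but spans only $O(p^2\nu)$ edges. At a small cost we can therefore arrange that no clique has two vertices in $A$. Repeating both steps gives a second such set, and then no clique has two edges between the two sets. This yields many cliques that have exactly one edge in a maximal packing, and each of them saves an edge of the transversal (\Cref{lem:books}). The last step extends to $K_k$ an argument of Haxell~\cite{Haxell}, in the form that Wang~\cite[Lemma~2.2]{Wang} gave it for books of triangles. The lemmas are in \Cref{sec:deficit}, and the sampling argument is in \Cref{sec:bound}.

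\section{Clique Families of Small Deficit}\label{sec:deficit}

Fix $k\ge3$ and put $r=\binom k2$. A \emph{family} is a finite set of $k$-sets of vertices. The \emph{edges} of a member are its $r$ subsets of size two, and members with a common edge are said to \emph{meet}. Packings and transversals are $2$-matchings and $2$-covers, and we abbreviate $\nu^{(2)}$ and $\tau^{(2)}$ to $\nu$ and $\tau$. The words maximal and minimal refer to inclusion. We write $E(\F)$ for the set of all edges of members of $\F$, and $\F-X$ for the subfamily of members with no edge in $X$. The \emph{deficit} of $\F$ is
\[
 \delta(\F)=r\nu(\F)-\tau(\F).
\]
If $P$ is a maximal packing in $\F$, then $E(P)$ is a transversal, so $\tau(\F)\le r|P|\le r\nu(\F)$. Thus $\delta(\F)\ge0$, and every maximal packing $P$ satisfies
\begin{equation}
 r\nu(\F)\le r|P|+\delta(\F)
 \qquad\text{and}\qquad
 \tau(\F)\ge r|P|-\delta(\F).\label{eq:maximal}
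\end{equation}

We need three facts about the deficit. \Cref{lem:hereditary} controls it in subfamilies, \Cref{lem:few} finds a subfamily with few edges when it is small, and \Cref{lem:books} bounds it from below.

\begin{lemma}\label{lem:hereditary}
Let $X$ be a set of edges and $P$ a packing in a family $\F$. Then
\[
 \delta(\F-X)\le\delta(\F)+|X|
 \qquad\text{and}\qquad
 \delta(\F-E(P))\le\delta(\F).
\]
Moreover, $P$ is a maximal packing in some subfamily of $\F$ of deficit at most $\delta(\F)$.
\end{lemma}

\begin{proof}
Adding $X$ to a transversal of $\F-X$ gives a transversal of $\F$, so $\tau(\F-X)\ge\tau(\F)-|X|$. Together with $\nu(\F-X)\le\nu(\F)$, this gives the first inequality. If $X=E(P)$, then $|X|=r|P|$, and $\nu(\F-X)\le\nu(\F)-|P|$ because $P$ can be added to any packing in $\F-X$. This gives the second. For the last assertion, extend $P$ to a maximal packing $P\cup R$ in $\F$, where $R\cap P=\varnothing$, and take the subfamily $\F-E(R)$.
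\end{proof}

From now on, let
\[
 C=r^{5r^2}.
\]
The next proof counts minimal transversals by the classical branching argument of Erd\H os and Lov\'asz~\cite{EL} and Gy\'arf\'as~\cite{Gyarfas}.

\begin{lemma}\label{lem:few}
Let $P$ be a packing in $\F$ whose size $n$ is a positive multiple of $4r$, and suppose that $\delta(\F)\le n/(4r)$. Then $\F$ has a subfamily $\F'$ with
\[
 \delta(\F')\le\delta(\F),\qquad |P\cap\F'|\ge n/2,\qquad |E(\F')|\le Cn.
\]
\end{lemma}

\begin{proof}
By \Cref{lem:hereditary}, we may assume that $P$ is maximal in $\F$. Write $n=4rs$ and $N=r\nu(\F)$. Then $\delta(\F)\le s$, and \eqref{eq:maximal} gives
\begin{equation}
 N\le(4r^2+1)s\le2rn.\label{eq:N}
\end{equation}
It suffices to find a packing $R$ in $\F$ with $|R|\le2s$ for which $\F'=\F-E(R)$ has at most $Cn$ edges. Indeed, $\delta(\F')\le\delta(\F)$ by \Cref{lem:hereditary}, and at most $|E(R)|\le2rs=n/2$ members of $P$ have an edge in $E(R)$. Suppose that there is no such $R$.

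We first show that $\F$ has at most $r^N$ minimal transversals of size at most $N$. Order the members of $\F$ and start with the empty set of edges. As long as the current set is not a transversal, take the first member with no edge in it and add one of the $r$ edges of that member. The possible runs form a rooted tree in which every internal node has $r$ children, so at most $r^N$ leaves have depth at most $N$. Given a minimal transversal $X$, we can add an edge of $X$ at every step. This run ends at a transversal contained in $X$, which must be $X$ itself. So $X$ appears at a leaf of depth $|X|$, and the count follows.

Now we build a random packing. Let $R_0=\varnothing$. For $i=1,\dots,2s$, choose an edge $e_i$ uniformly from $E(\F-E(R_{i-1}))$, and obtain $R_i$ from $R_{i-1}$ by adding the first member of $\F-E(R_{i-1})$ that contains $e_i$. By our assumption, there are more than $Cn$ choices at every step. The edges $e_1,\dots,e_{2s}$ are distinct, since they lie in different members of the packing $R_{2s}$.

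Whatever the outcome, $R_{2s}$ extends to a maximal packing $Q$ in $\F$, and $E(Q)$ contains a minimal transversal $X$. We have $\tau(\F)\le|X|\le|E(Q)|\le N$, so $|E(Q)\setminus X|\le\delta(\F)\le s$. Thus, in every outcome, some minimal transversal of size at most $N$ contains at least $s$ of the edges $e_i$.

On the other hand, fix a set $X$ of at most $N$ edges. Conditioned on any earlier choices, $e_i$ lies in $X$ with probability at most $N/(Cn)\le2r/C$. Hence $X$ contains at least $s$ of the edges $e_i$ with probability at most $\binom{2s}s(2r/C)^s\le(8r/C)^s$. Summing over the minimal transversals of size at most $N$ and using \eqref{eq:N}, we obtain
\[
 1\le r^N\left(\frac{8r}C\right)^s\le\left(\frac{8r^{4r^2+2}}C\right)^s=\left(\frac8{r^{r^2-2}}\right)^s,
\]
which is false because $r\ge3$ and $s\ge1$.
\end{proof}

For the lower bound on the deficit, we group members into books, following~\cite{Wang}. Here a \emph{book} consists either of one member or of two members with exactly one common edge, and these members are called its \emph{pages}. A member of $\F$ \emph{blocks} a book if it meets all its pages. We cover the members that block a two-page book by a variant of the construction that Aharoni and Zerbib~\cite{AZ} used for families with $\nu=1$.

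\begin{lemma}\label{lem:books}
Let $P$ be a maximal packing in $\F$. Let $Q$ be a packing in $\F$ such that each member of $Q$ has exactly one edge in $E(P)$ and no two members of $Q$ meet the same member of $P$. Then $|Q|\le2^r\delta(\F)$.
\end{lemma}

\begin{proof}
Put $n=|P|$. Each member of $Q$ forms a book with the member of $P$ that it meets, and we regard the other members of $P$ as one-page books. No edge occurs in two of these $n$ books, because $P$ and $Q$ are packings and a member of $Q$ meets only one member of $P$.

The members that block a one-page book are covered by its $r$ edges. For a book $\{K,K'\}$ with $K\cap K'=\{x,y\}$, fix $w\in K'\setminus\{x,y\}$ and select all edges inside $K'\setminus\{w\}$ and all edges $uw$ with $u\in K\setminus\{x,y\}$. The number of selected edges is $\binom{k-1}2+(k-2)=r-1$. Suppose that $L$ blocks this book and has no edge inside $K'\setminus\{w\}$. Then $L$ has at most one vertex in $K'\setminus\{w\}$. As $L$ meets $K'$, it contains $w$. As $L$ meets $K$ and contains at most one of $x$ and $y$, it contains a vertex $u\in K\setminus\{x,y\}$, and hence the selected edge $uw$. So the members that block some book are covered by at most $rn-|Q|$ edges.

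Let $R$ be a maximal packing among the members that block no book. Then
\begin{equation}
 \tau(\F)\le rn-|Q|+r|R|.\label{eq:books}
\end{equation}
Choose one page of each book, uniformly and independently. The edges of a member of $R$ occur in at most $r$ books, and each of these books has a page that the member does not meet. So the member meets no chosen page with probability at least $2^{-r}$. The $n$ chosen pages and the members of $R$ that meet none of them form a packing, and therefore $\nu(\F)\ge n+2^{-r}|R|$.

Put $d=r(\nu(\F)-n)$. We have just shown that $r|R|\le2^rd$, and $d\le\delta(\F)$ by \eqref{eq:maximal}. Since $rn-\tau(\F)=\delta(\F)-d$, inequality \eqref{eq:books} gives
\[
 |Q|\le\delta(\F)+(2^r-1)d\le2^r\delta(\F).\qedhere
\]
\end{proof}

\section{The Main Bound}\label{sec:bound}

\begin{proof}[Proof of \Cref{thm:main}]
We begin with $m=2$ and keep the notation of \Cref{sec:deficit}. For $j\in\{0,1,2\}$, call a packing $P$ in a family $\F$ \emph{$j$-rooted} if there are disjoint vertex sets $A_1,\dots,A_j$ such that every member of $\F$ has at most one vertex in each $A_i$ and every member of $P$ has exactly one vertex in each $A_i$. Every packing is $0$-rooted, and a $j$-rooted packing remains $j$-rooted in any subfamily that contains it. Put
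\[
 \eps_2=\frac1{r2^r+1},\qquad \eps_1=\frac{\eps_2^2}{16C},\qquad \eps_0=\frac{\eps_1^2}{16C}.
\]
For $j=2,1,0$ in turn, we show that
\begin{equation}
 \delta(\F)\ge\eps_j|P|\quad\text{for every family $\F$ and every $j$-rooted packing $P$ in $\F$.}\label{eq:rooted}
\end{equation}
Write $n=|P|$. Since deficits are nonnegative, we may assume that $n>0$.

Let $j=2$. The edges between $A_1$ and $A_2$ will play the role of one vertex class of a partite hypergraph, as in the work of Haxell and Scott~\cite{HS} on Ryser's conjecture. By \Cref{lem:hereditary}, we may assume that $P$ is maximal in $\F$. The \emph{root} of a member of $P$ is its unique edge between $A_1$ and $A_2$. Let $Z$ consist of the $(r-1)n$ edges of $E(P)$ that are not roots, and let $Q$ be a maximal packing in $\F-Z$. Then $Z\cup E(Q)$ is a transversal of $\F$, so \eqref{eq:maximal} gives $rn-\delta(\F)\le(r-1)n+r|Q|$, that is,
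\begin{equation}
 n\le\delta(\F)+r|Q|.\label{eq:pages}
\end{equation}
Every member of $Q$ has an edge in $E(P)$, as $P$ is maximal, and any such edge is a root. No member of $\F$ has two edges between $A_1$ and $A_2$, so every member of $Q$ has exactly one edge in $E(P)$. Two members of $Q$ cannot meet the same member of $P$, since both would contain its root. Hence $|Q|\le2^r\delta(\F)$ by \Cref{lem:books}, and \eqref{eq:pages} becomes $n\le(r2^r+1)\delta(\F)$. This is \eqref{eq:rooted} for $j=2$.

Next let $j\in\{0,1\}$, and assume \eqref{eq:rooted} for $j+1$. Taking $4r$ vertex-disjoint copies of $\F$, of $P$, and of the sets $A_i$ multiplies both $n$ and $\delta(\F)$ by $4r$ and keeps the packing $j$-rooted. So we may assume that $4r$ divides $n$. As $\eps_j<1/(4r)$, we may also assume that $\delta(\F)\le n/(4r)$. Let $\F'$ be the subfamily given by \Cref{lem:few}.

Put $p=\eps_{j+1}/(4C)$, and note that $p\le1/(2k)$. Form a set $A_{j+1}$ by including each vertex outside $A_1\cup\dots\cup A_j$ independently with probability $p$. Let $D$ be the set of edges of $E(\F')$ with both ends in $A_{j+1}$, and let $P'$ be the set of members of $P\cap\F'$ with exactly one vertex in $A_{j+1}$. The family $\F'-D$ consists of the members of $\F'$ with at most one vertex in $A_{j+1}$, so $P'$ is a $(j+1)$-rooted packing in it. By \eqref{eq:rooted} for $j+1$ and \Cref{lem:hereditary}, every outcome satisfies
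\begin{equation}
 \eps_{j+1}|P'|\le\delta(\F'-D)\le\delta(\F)+|D|.\label{eq:sample}
\end{equation}
A member of $P$ has $k-j\ge2$ vertices outside $A_1\cup\dots\cup A_j$, so it has exactly one vertex in $A_{j+1}$ with probability
\[
 (k-j)\,p\,(1-p)^{k-j-1}\ge2p(1-kp)\ge p.
\]
Thus the expectation of $|P'|$ is at least $pn/2$, while that of $|D|$ is at most $p^2Cn$. Taking expectations in \eqref{eq:sample} gives
\[
 \delta(\F)\ge\left(\frac{\eps_{j+1}\,p}2-Cp^2\right)n=\frac{\eps_{j+1}^2}{16C}\,n=\eps_jn,
\]
and \eqref{eq:rooted} is proved.

For $j=0$ and a maximum packing $P$, inequality \eqref{eq:rooted} says that $\tau(\F)\le(r-\eps_0)\nu(\F)$. Since $r\ge3$, we have $r2^r+1\le r^{r+1}$, $16\le r^3$, and $4r+13\le3r^2$. With $r\le k^2/2$, these give
\[
 \eps_0=\frac{\eps_2^4}{(16C)^3}\ge r^{-15r^2-4r-13}\ge r^{-18r^2}\ge k^{-9k^4},
\]
which settles the case $m=2$.

For $m\ge3$ we use induction on $m$ and then on $|\F|$. We remove one vertex at a time, a standard reduction that is used for directed triangles in~\cite{MPT}. Put $\eps=q^{-9q^4}$, and note that $q$ is the same for $(k,m)$ and $(k-1,m-1)$. The empty family satisfies the bound. Otherwise, take a vertex $v$ that lies in some member and let
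\[
 \Lk=\{K\setminus\{v\}:v\in K\in\F\}.
\]
Let $M$ be a maximum $(m-1)$-matching and $T$ a minimum $(m-1)$-cover of $\Lk$. Let $X$ consist of the sets $S\cup\{v\}$ with $S\in T$ and of all $m$-subsets of members of $M$. By the induction hypothesis for $\Lk$,
\[
 |X|\le\left(\binom{k-1}{m-1}-\eps\right)|M|+\binom{k-1}m|M|=\left(\binom km-\eps\right)|M|.
\]
Let $\F^*$ be the family of members of $\F$ that contain no set of $X$. They avoid $v$, so $|\F^*|<|\F|$, and they share fewer than $m$ vertices with each member of $M$. Any two of the sets $L\cup\{v\}$ with $L\in M$ also share fewer than $m$ vertices. These sets can therefore be added to any $m$-matching in $\F^*$, so $\nu^{(m)}(\F)\ge|M|+\nu^{(m)}(\F^*)$. The induction hypothesis for $\F^*$ now yields
\[
 \tau^{(m)}(\F)\le|X|+\tau^{(m)}(\F^*)\le\left(\binom km-\eps\right)\nu^{(m)}(\F).\qedhere
\]
\end{proof}

\begin{remark}
The saving is very small, and the optimal constants remain unknown. For $m=2$, the examples of Aharoni and Zerbib~\cite{AZ} show that the constant in \Cref{thm:main} cannot be smaller than $4$ for $k=4$, or smaller than $(\frac14-o(1))k^2$ for large $k$. They also note that Haxell's proof applies to all families of triples, so for $m=k-1$ the final induction gives the better constant $k-3/23$. The sampling argument is needed for $m\le k-2$, and its main loss is the constant $C$ of \Cref{lem:few}. If that lemma held with $C$ polynomial in $k$, the same proof would give a saving of $2^{-O(k^2)}$ in \Cref{thm:graphs}.
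\end{remark}

\end{document}
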